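\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mad}{\textup{Mad}}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicatively Badly Approximable Vectors and Matrices]{On Multiplicatively Badly Approximable Vectors and Matrices: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\langle x\rangle$ for the distance between a real number $x$ and the nearest integer. Extending a theorem of Badziahin, Fregoli and Kleinbock proved that $q(\log q)^{d-1}\log\log q\cdot\langle q\alpha_1\rangle\dotsm\langle q\alpha_d\rangle$ has positive lower limit for a set of $\bs\alpha\in\R^d$ of full Hausdorff dimension, even if one also imposes the dual condition and the corresponding conditions on all sub-vectors of $\bs\alpha$. We give a short, self-contained proof of their theorem, in which all the lattice-point counting is done by one application of Poisson summation. The same proof works for $m\times n$ matrices, with the exponent $m+n-2$ in place of $d-1$.
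\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Result}

Let $\langle x\rangle:=\min_{p\in\Z}|x-p|$. According to a conjecture of Littlewood, if $d\geq2$ and $f(q)=q$, then no vector $\bs\alpha\in\R^d$ satisfies
\begin{equation}\label{eq:f}
\liminf_{q\to\infty}f(q)\langle q\alpha_1\rangle\dotsm\langle q\alpha_d\rangle>0.
\end{equation}
For $d=2$, Einsiedler, Katok and Lindenstrauss \cite{EKL} showed that the counterexamples, if any, form a set of Hausdorff dimension zero.

In the opposite direction, one may ask how fast $f$ must grow before \eqref{eq:f} has solutions. For $f(q)=q(\log q)^\lambda$, the solutions have full Lebesgue measure if $\lambda>d$ and measure zero if $\lambda\le d$, by a theorem of Gallagher \cite{Gal}. In the case $d=\lambda=2$, Moshchevitin \cite{Mos} proved that solutions exist, and Bugeaud and Moshchevitin \cite{BM} that they form a set of full Hausdorff dimension. Badziahin and Velani \cite{BV} conjectured that this remains true for $d=2$ and $\lambda=1$, and Badziahin \cite{Bad} came within a factor $\log\log q$ of their conjecture. His result was extended to every dimension by Fregoli and Kleinbock.

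\begin{theorem}[{\cite[Theorem 1.1]{FK}}]\label{thm:sim}
Let $d\geq1$ and $f(q)=q(\log q)^{d-1}\log\log q$. In every box of $\R^d$, the solutions of \eqref{eq:f} form a set of Hausdorff dimension $d$.
\end{theorem}

Boxes are always understood to have non-empty interior. The purpose of this paper is to give a short proof of Theorem \ref{thm:sim} and of the stronger statement from which it is derived in \cite{FK}. We recall that statement next.

\subsection{The Dual Case}

Put $\log^+x:=\log\max\{x,e\}$ and, for $l\geq 1$ and $\bs q\in\Z^n$,
$$h_l(x):=(\log^+x)^{l-1}\log^+\log^+x,\qquad \Pi_+(\bs q):=\prod_{j=1}^n\max\{|q_j|,1\}.$$
Denoting the rows of a matrix $Y$ by $Y_i$, we define
$$\Mad_{m,n}:=\left\{Y\in\R^{m\times n}:\inf_{\bs q\in\Z^n\setminus\{\bs0\}}\Pi_+(\bs q)\,h_{m+n-1}\big(\Pi_+(\bs q)\big)\prod_{i=1}^m\langle Y_i\bs q\rangle>0\right\}.$$
The sets $\Mad_{l,1}$ and $\Mad_{1,l}$ correspond to simultaneous and to dual approximation. In \cite{FK} they are called $\Mad(l,h_l)$ and $\Mad^*(l,h_l)$. For $S\subset\{1,\dotsc,d\}$, let $\pi_S\bs\alpha$ be the column vector $(\alpha_i)_{i\in S}$.

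\begin{theorem}[{\cite[Theorem 1.2]{FK}}]\label{thm:FK}
Let $d\geq 1$ and let $B\subset\R^d$ be a box. The vectors $\bs\alpha\in B$ such that
$$\pi_S\bs\alpha\in\Mad_{\#S,1}\quad\text{and}\quad(\pi_S\bs\alpha)^T\in\Mad_{1,\#S}$$
for every non-empty $S\subset\{1,\dotsc,d\}$ form a set of Hausdorff dimension $d$.
\end{theorem}

Theorem \ref{thm:sim} follows by keeping only the first condition, with $S=\{1,\dotsc,d\}$.

\subsection{Systems of Linear Forms}

Working with matrices lets us treat the simultaneous and the dual case in a single argument. By a \emph{submatrix} of $X$ we will mean any matrix obtained from $X$ \emph{or from its transpose $X^T$} by selecting a non-empty set of rows and a non-empty set of columns. We prove the following.

\begin{theorem}\label{thm:main}
Let $M,N\geq1$ and let $B\subset\R^{M\times N}$ be a box. The matrices $X\in B$ such that, for all $m$ and $n$, every $m\times n$ submatrix of $X$ lies in $\Mad_{m,n}$ form a set of Hausdorff dimension $MN$.
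\end{theorem}

Theorem \ref{thm:FK} is exactly the case $(M,N)=(d,1)$.

\begin{rmk}
For $M,N\geq2$, Theorem \ref{thm:main} appears to be new. The closest earlier result is due to Fregoli \cite{Fre}, who proved that the set defined like $\Mad_{m,n}$, but with the larger function $(\log^+x)^{m+n-1}$, is dense and uncountable, and who also treated the inhomogeneous problem. The factor $\log\log$ remains in our result, so the conjecture of Badziahin and Velani is not settled here.
\end{rmk}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Techniques and Overview of the Proof}

Throughout, $M$ and $N$ are fixed and $\|\cdot\|$ is the supremum norm. Constants implied by $\ll$ and $O(\cdot)$ depend only on $M$, $N$ and any parameters shown as subscripts. We regard a submatrix as a choice of positions, that is, as one of $O(1)$ maps $X\mapsto Y=Y(X)$. Its size is always denoted by $m\times n$, and we write $l:=m+n-1$.

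If the entries of $Y$ are known only up to an error $r$, then $\langle Y_i\bs q\rangle$ is known only up to an error of order $r\|\bs q\|$. This suggests considering the \emph{truncated product}
\begin{equation}\label{eq:Phi}
\Phi_r(Y,\bs q):=\Pi_+(\bs q)\prod_{i=1}^m\max\big\{\langle Y_i\bs q\rangle,\ r\|\bs q\|\big\}.
\end{equation}
In Section \ref{sec:cantor} we subdivide a cube of $\R^{M\times N}$ repeatedly, and keep a cube of side $r$ if all the products $\Phi_r$ stay above a certain threshold on it. Theorem \ref{thm:main} reduces to showing that each step removes only a small part of any cube $C$ kept two steps earlier. In Section \ref{sec:danger} we sort the removed cubes according to the dyadic sizes of the factors in \eqref{eq:Phi}.

The \emph{main point} is in Section \ref{sec:count}. For fixed dyadic sizes, the integer vectors that remove something from $C$ give points of one lattice in one box. A non-zero point of the dual lattice in the reciprocal box would make a truncated product of the \emph{transposed} submatrix too small at the scale of $C$. This is impossible, because $C$ was kept. Poisson summation (Appendix \ref{sec:app}) then bounds the number of lattice points by a constant times the volume of the box. Section \ref{sec:end} adds up the resulting estimates.

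Much of this framework comes from earlier work. Measuring the losses of one step against an earlier step is the method of Peres and Schlag \cite{PS}, applied to this problem in \cite{Mos,BM}. Factorial scales and the recursion for the surviving volume come from \cite{BV,Bad}, and a construction with cubes of matrices appears in \cite{Fre}. Deducing a dimension bound from a robust non-emptiness statement is also a known device; compare the proof of \cite[Theorem 4]{BV}. The idea that the simultaneous and the dual condition should be used to prove each other is Badziahin's \cite{Bad}. Fregoli and Kleinbock \cite{FK} expressed it through the dual lattice at a point that has not yet been removed.

The simplification comes from the use of \eqref{eq:Phi} on cubes. The proofs in \cite{Bad,FK} fix all coordinates but one. Here all entries vary, so each approximation can be treated at the scale of its smallest linear form, and the condition imposed on $Y^T$ is exactly the one needed to count for $Y$. As a result, there is no induction on the dimension, no slicing, no Dani correspondence, no case analysis of successive minima, and no appeal to dimension or intersection theorems for Cantor sets. No result of the papers cited above is used in the proof.

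\section{Cantor-Type Sets}\label{sec:cantor}

Let $A:=8(M+N)$, and let $L\geq3$ be an integer, to be chosen in Section \ref{sec:end}. For $k\geq1$ and $1\leq l<M+N$ define scales and thresholds by
$$r_k:=\big(L^{k-3}\,k!\big)^{-A},\qquad \eps_{k,l}:=\frac{1}{L\,k^{l-1}\big(\log (Lk)\big)^{l}}.$$
Both decrease with $k$. We have $r_1>r_2>1$ and $r_{k-1}/r_k=(Lk)^A$, while $(Lk)^{-2l}\leq\eps_{k,l}<1$. Hence, for $k\geq3$,
\begin{equation}\label{eq:gap}
\frac{r_{k-1}}{r_k}>\frac{r_{k-2}}{r_{k-1}}\geq(Lk)^{A/2}\geq (Lk)^{4l+4}>2\eps_{k,l}^{-2}.
\end{equation}

Let $G_k$ be the set of $X\in\R^{M\times N}$ such that
$$\Phi_{r_k}(Y,\bs q)\geq\eps_{k,l}\quad\text{for every submatrix $Y$ of $X$ and every }\bs q\in\Z^n\setminus\{\bs0\}.$$
Since $\Phi_r\geq1$ for $r\geq1$, we have $G_1=G_2=\R^{M\times N}$.

\begin{lem}\label{lem:mad}
If $X\in\bigcap_{k\geq1}G_k$, then every $m\times n$ submatrix $Y$ of $X$ lies in $\Mad_{m,n}$.
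\end{lem}

\begin{proof}
Take $\bs q\neq\bs0$, put $Q:=\Pi_+(\bs q)\geq\|\bs q\|$, and let $k\geq4$ be least such that $(k-1)!\geq Q$. Then $r_{k-1}\leq Q^{-2}$, and \eqref{eq:gap} gives
$$Q\cdot r_k\|\bs q\|\leq r_k/r_{k-1}<\eps_{k,l}.$$
In particular, all the maxima in $\Phi_{r_k}(Y,\bs q)$ are less than $1$. If one of them were equal to $r_k\|\bs q\|$, we would get $\Phi_{r_k}(Y,\bs q)<\eps_{k,l}$, contrary to $X\in G_k$. Therefore
$$Q\prod_{i=1}^m\langle Y_i\bs q\rangle=\Phi_{r_k}(Y,\bs q)\geq\eps_{k,l}.$$
Either $k=4$ or $(k-2)!<Q$, so $k\log k\ll\log^+Q$ and hence $\log k\ll\log^+\log^+Q$. It follows that $\eps_{k,l}^{-1}\ll_L(k\log k)^{l-1}\log k\ll h_l(Q)$.
\end{proof}

Let $C_1:=[0,r_1]^{M\times N}$. For each $k$, divide $C_1$ into closed cubes of side $r_k$, called the cubes of \emph{level} $k$. As $r_{k-1}/r_k$ is an integer, each cube of level $k\geq2$ lies in a unique cube of level $k-1$, its \emph{parent}. A cube of level $k$ is \emph{good} if it is contained in $G_k$. It is \emph{newly bad} if it is not good but its parent is.

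\begin{prop}\label{prop:main}
If $L$ is large enough in terms of $M$ and $N$, then for every $k\geq3$ and every good cube $C$ of level $k-2$, the newly bad cubes of level $k$ contained in $C$ have total volume at most $\Vol(C)/8$.
\end{prop}

The proposition is proved in Sections \ref{sec:danger}--\ref{sec:end}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K:=C_1\cap\bigcap_kG_k$. Choose an integer $b\geq1$ and an integer matrix $P$ with $(C_1+P)/b\subset B$. If $X'=(X+P)/b$, then $\langle Y_i(X)\bs q\rangle\leq b\langle Y_i(X')\bs q\rangle$ for all $Y$, $i$ and $\bs q$. By Lemma \ref{lem:mad}, the set in the theorem therefore contains $(K+P)/b$, and it suffices to prove that $\dim K=MN$.

Suppose not. Then $K$ has zero $\theta$-dimensional Hausdorff measure for some $0<\theta<MN$. We will take an efficient cover of $K$ and construct a point of $K$ that avoids it. Since $r_k$ decays faster than any exponential while $r_k/r_{k+1}$ grows polynomially, there is $k_0\geq3$ such that
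\begin{equation}\label{eq:k0}
(2r_k)^{MN}r_{k+1}^{-\theta}\leq2^{-k}\quad\text{for all }k\geq k_0.
\end{equation}
Cover $K$ by countably many axis-parallel cubes $U_\nu$ of sides $s_\nu\in(0,r_{k_0})$, with $\sum_\nu s_\nu^\theta\leq1$. Call a cube of level $k$ \emph{marked} if it meets some $U_\nu$ with $r_{k+1}\leq s_\nu<r_k$. There are at most $r_{k+1}^{-\theta}$ such $U_\nu$, and none if $k<k_0$. Each meets at most $2^{MN}$ cubes of level $k$. By \eqref{eq:k0}, the marked cubes of level $k$ have total volume at most $2^{-k}$.

Let $\mc K_1:=\{C_1\}$, and for $k\geq 2$ let $\mc K_k$ consist of the good, unmarked cubes of level $k$ whose parent is in $\mc K_{k-1}$. Let $v_k$ be the total volume of the cubes in $\mc K_k$. Then $v_1=v_2\geq1$, and Proposition \ref{prop:main}, applied to each cube of $\mc K_{k-2}$, gives
$$v_k\geq v_{k-1}-\tfrac18v_{k-2}-2^{-k}\quad\text{for }k\geq3.$$
It follows by induction that $v_k\geq v_{k-1}/2$ for all $k\geq2$. Indeed, if this holds for all indices below $k\geq3$, then $v_{k-2}\leq2v_{k-1}$ and $v_{k-1}\geq2^{3-k}$, so that $v_k\geq(1-\frac14-\frac18)v_{k-1}$.

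Thus no $\mc K_k$ is empty, and by compactness some point lies in a cube of $\mc K_k$ for every $k$. This point belongs to $K$, because those cubes are good. It belongs to no $U_\nu$, because they are unmarked. This is a contradiction.
\end{proof}

\section{Dangerous Sets}\label{sec:danger}

From now on we fix $k\geq3$.

\begin{definition}
A \emph{type} $\tau$ consists of a submatrix $Y$, of size $m\times n$, together with numbers $\delta_1,\dotsc,\delta_m\leq1$ and $H_1,\dotsc,H_n\geq1$, all integer powers of $2$, such that the quantities
$$\delta:=\min_i\delta_i,\qquad H:=\max_jH_j,\qquad V_\tau:=\prod_{i=1}^m\delta_i\prod_{j=1}^nH_j$$
satisfy
\begin{equation}\label{eq:type}
r_k/2\leq\delta/H\leq2r_{k-1}\quad\text{and}\quad\eps_{k,l}\leq V_\tau\leq2^{m+n}\eps_{k,l}.
\end{equation}
The \emph{dangerous set} $D_\tau$ is the union of the sets
$$D_\tau(\bs p,\bs q):=\big\{X\in\R^{M\times N}:|Y_i(X)\bs q-p_i|\leq(n+1)\delta_i\text{ for }i=1,\dotsc,m\big\}$$
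over all $(\bs p,\bs q)\in\Z^m\times\Z^n$ such that
\begin{equation}\label{eq:q}
\|\bs q\|\geq H/2\quad\text{and}\quad|q_j|\leq H_j\text{ for }j=1,\dotsc,n.
\end{equation}
\end{definition}

\begin{lem}\label{lem:cover}
Every newly bad cube $I$ of level $k$ is contained in $D_\tau$ for some type $\tau$.
\end{lem}

\begin{proof}
The cube $I$ contains a point $X\in G_{k-1}\setminus G_k$. For some submatrix $Y=Y(X)$ and some $\bs q\neq\bs0$ we thus have
$$\Phi_{r_k}(Y,\bs q)<\eps_{k,l}\leq\eps_{k-1,l}\leq\Phi_{r_{k-1}}(Y,\bs q).$$
By continuity, $\Phi_r(Y,\bs q)=\eps_{k,l}$ for some $r\in(r_k,r_{k-1}]$. Put $\mu_i:=\max\{\langle Y_i\bs q\rangle,r\|\bs q\|\}$. We have $\min_i\mu_i=r\|\bs q\|$, since otherwise $\Phi_{r_k}(Y,\bs q)$ would equal $\Phi_r(Y,\bs q)$. Moreover, $\Phi_r(Y,\bs q)<1$ forces $r\|\bs q\|<1$, so that $0<\mu_i<1$ for all $i$.

Round each $\mu_i$ up to the nearest power of two $\delta_i$, and each $\max\{|q_j|,1\}$ up to the nearest power of two $H_j$. Each number grows by a factor less than $2$. In particular $r\|\bs q\|\leq\delta<2r\|\bs q\|$ and $\|\bs q\|\leq H<2\|\bs q\|$, and both \eqref{eq:type} and \eqref{eq:q} hold. Finally, let $p_i$ be an integer nearest to $Y_i(X)\bs q$. For every $X'\in I$,
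\[|Y_i(X')\bs q-p_i|\leq\langle Y_i(X)\bs q\rangle+nr_k\|\bs q\|\leq(n+1)\delta_i.\qedhere\]
\end{proof}

The next lemma explains the choice of $\eps_{k,l}$, and hence the shape of the function $h_l$.

\begin{lem}\label{lem:sum}
We have $\sum_\tau V_\tau\ll1/L$, where the sum runs over all types.
\end{lem}

\begin{proof}
There are $O(1)$ ways to choose $Y$, the value of $V_\tau$, an index $i$ with $\delta_i=\delta$, and an index $j$ with $H_j=H$. Fix these. By \eqref{eq:type} and $\delta\leq1\leq H$, each of the other $l-1$ numbers of the type is a power of $2$ in $[r_k/2,2/r_k]$. Since $1/r_k\leq(Lk)^{Ak}$, each takes $O(k\log(Lk))$ values. By \eqref{eq:type} again, $\delta/H$ takes $O(\log(Lk))$ values. These data determine both $\delta H$ and $\delta/H$, and hence the type. So the number of types with the fixed choices is
$$\ll\big(k\log(Lk)\big)^{l-1}\log(Lk)=\frac1{L\eps_{k,l}},$$
and each of them has $V_\tau\ll\eps_{k,l}$.
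\end{proof}

\section{Counting in a Good Cube}\label{sec:count}

\begin{lem}\label{lem:key}
If $C$ is a good cube of level $k-2$, then $\Vol(D_\tau\cap C)\ll V_\tau\Vol(C)$ for every type $\tau$.
\end{lem}

\begin{proof}
Write $\rho:=r_{k-2}$ for the side of $C$. Fix any $X_0\in C$, and set
$$Z:=Y(X_0),\qquad\Delta_i:=\max\{\delta_i,\rho H\},\qquad W:=\prod_{i=1}^m\Delta_i\prod_{j=1}^nH_j.$$
By \eqref{eq:type} and \eqref{eq:gap},
\begin{equation}\label{eq:W}
W\geq V_\tau\cdot\frac{\rho H}{\delta}\geq\eps_{k,l}\cdot\frac{r_{k-2}}{2r_{k-1}}>\frac1{\eps_{k,l}}\geq\frac1{\eps_{k-2,l}}.
\end{equation}

We claim that no $\bs u\in\Z^m\setminus\{\bs0\}$ satisfies
\begin{equation}\label{eq:dual}
|u_i|<1/\Delta_i\quad(1\leq i\leq m)\qquad\text{and}\qquad\big\langle(Z^T)_j\bs u\big\rangle<1/H_j\quad(1\leq j\leq n).
\end{equation}
Indeed, such a vector would have $1\leq\|\bs u\|<1/(\rho H)$. This has two consequences. First, $\rho H<1$, so that $\Delta_i\leq1$ for all $i$, and hence $\Pi_+(\bs u)\leq\prod_i\Delta_i^{-1}$. Second, $\rho\|\bs u\|<1/H_j$ for all $j$. Together with \eqref{eq:W}, they give
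$$\Phi_\rho(Z^T,\bs u)=\Pi_+(\bs u)\prod_{j=1}^n\max\big\{\big\langle(Z^T)_j\bs u\big\rangle,\ \rho\|\bs u\|\big\}\leq\frac1W<\eps_{k-2,l}.$$
But $Z^T$ is an $n\times m$ submatrix of $X_0$, and $X_0\in G_{k-2}$. This contradiction proves the claim.

Now suppose that $(\bs p,\bs q)$ satisfies \eqref{eq:q} and that $D_\tau(\bs p,\bs q)$ meets $C$. Then, for all $i$ and $j$,
$$|Z_i\bs q-p_i|\leq(n+1)\delta_i+n\rho H\leq(2n+1)\Delta_i\quad\text{and}\quad|q_j|\leq H_j.$$
By the claim and Lemma \ref{lem:poisson}, there are $O(W)$ such pairs.

For each of them, choose $j$ with $|q_j|\geq H/2$, and fix all entries of $X$ except the $m$ entries $y_{1j},\dotsc,y_{mj}$ forming the $j$-th column of $Y(X)$. The condition $X\in D_\tau(\bs p,\bs q)\cap C$ confines each $y_{ij}$ to an interval of length at most
$$\min\{\rho,\ 4(n+1)\delta_i/H\}\leq4(n+1)\rho\,\delta_i/\Delta_i.$$
By Fubini's theorem,
$$\Vol\big(D_\tau(\bs p,\bs q)\cap C\big)\ll\Vol(C)\prod_{i=1}^m\frac{\delta_i}{\Delta_i}=\frac{V_\tau}{W}\Vol(C).$$
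Summing over the $O(W)$ pairs proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:end}

By Lemmas \ref{lem:cover}, \ref{lem:key} and \ref{lem:sum}, the newly bad cubes of level $k$ in $C$ have total volume at most
$$\sum_\tau\Vol(D_\tau\cap C)\ll\Vol(C)\sum_\tau V_\tau\ll\frac{\Vol(C)}{L}.$$
The implied constants depend only on $M$ and $N$, and not on $L$, $k$ or $C$. For $L$ large enough, the total is therefore at most $\Vol(C)/8$. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:main}, \ref{thm:FK} and \ref{thm:sim}.\qed

\appendix

\section{Lattice-Point Counting}\label{sec:app}

The following transference estimate is standard, and so is its proof by means of the Fej\'er kernel. For related estimates in multiplicative approximation, see \cite{LV} and \cite[Section 2]{CT}.

\begin{lem}\label{lem:poisson}
Let $Z\in\R^{m\times n}$, let $\Delta_1,\dotsc,\Delta_m>0$ and $H_1,\dotsc,H_n\geq1$, and put $W:=\prod_i\Delta_i\prod_jH_j$. Assume that \eqref{eq:dual} has no solution $\bs u\in\Z^m\setminus\{\bs0\}$. Then, for every $c\geq1$, the number of $(\bs p,\bs q)\in\Z^m\times\Z^n$ with
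$$|Z_i\bs q-p_i|\leq c\Delta_i\quad(1\leq i\leq m)\qquad\text{and}\qquad|q_j|\leq cH_j\quad(1\leq j\leq n)$$
is $O_{c,m,n}(W)$.
\end{lem}

\begin{proof}
Let $s:=m+n$. We have to count the points in $[-c,c]^s$ of the lattice
$$\Lambda:=\left\{\left(\Big(\frac{Z_i\bs q-p_i}{\Delta_i}\Big)_{i\leq m},\ \Big(\frac{q_j}{H_j}\Big)_{j\leq n}\right):\bs p\in\Z^m,\ \bs q\in\Z^n\right\}.$$
This lattice has covolume $1/W$, and its dual is
$$\Lambda^*=\left\{\Big((\Delta_iu_i)_{i\leq m},\ \big(H_j(v_j-(Z^T)_j\bs u)\big)_{j\leq n}\Big):\bs u\in\Z^m,\ \bs v\in\Z^n\right\}.$$
A point of $\Lambda^*$ in $(-1,1)^s$ has $\bs u=\bs0$ by assumption, and then $\bs v=\bs0$ because $H_j\geq1$.

Consider the function $F\geq0$ and its Fourier transform, given by
$$F(\bs x):=\prod_{i=1}^s\left(\frac{\sin\pi x_i}{\pi x_i}\right)^2,\qquad\widehat F(\bs\xi)=\prod_{i=1}^s\max\{1-|\xi_i|,0\}.$$
Since $F(\bs x)\ll_s\prod_i(1+x_i^2)^{-1}$, the series $\sum_{\bs\lambda\in\Lambda}F(\bs x+\bs\lambda)$ converges locally uniformly to a continuous $\Lambda$-periodic function. Its Fourier coefficients are $W\widehat F(\bs\xi)$ for $\bs\xi\in\Lambda^*$, and we have just seen that they vanish unless $\bs\xi=\bs0$. Hence
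$$\sum_{\bs\lambda\in\Lambda}F(\bs x+\bs\lambda)=W\quad\text{for all }\bs x\in\R^s.$$
As $F\geq(2/\pi)^{2s}$ on $[-\frac12,\frac12]^s$, each translate of this unit cube contains at most $(\pi/2)^{2s}W$ points of $\Lambda$. The cube $[-c,c]^s$ is covered by $\lceil2c\rceil^s$ such translates.
\end{proof}

\end{document}
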